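\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=24mm,right=24mm,top=34mm,bottom=32mm]{geometry}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{{\bar{k}}}
\newcommand{\ks}{{k_s}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
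\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{subsection}
\begin{document}

\title[Finiteness of the transcendental Brauer group]{Finiteness of the transcendental Brauer group of an abelian variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D'Addezio, an abelian variety over a finitely generated field of characteristic $p>0$ has a transcendental Brauer group of finite exponent. This group may be infinite. We give a necessary and sufficient condition for it to be finite, in every dimension and for every $p$, in terms of the Gauss--Manin connection and the Cartier operator. We do the same for the Galois-fixed part of the geometric Brauer group, and the two conditions turn out to be different. As an application, we show that the generic principally polarised abelian variety of a Newton stratum has infinite transcendental Brauer group precisely when $p=2$, the dimension is at least $2$, and all the slopes are greater than $1/3$.
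\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article determines which abelian varieties in characteristic $p$ have finite transcendental Brauer group. Let $A$ be an abelian variety of dimension $g$ over a finitely generated field $k$ of characteristic $p>0$, and let $\Br(A_\ks)^k$ be the image of $\Br(A)\to\Br(A_\ks)$. Skorobogatov and Zarhin asked in \cite[Ques. 1 and 2]{SZ08} whether this group and the larger group $\Br(A_\ks)^{\Gamma_k}$ of Galois-fixed classes are finite. D'Addezio proved that both have finite exponent, and that the first is finite when $H^2(A_\kbar,W\calO)$ is a finite $W(\kbar)$-module, \cite[Thm. 1.1, Cor. 5.3]{DAd}. He also showed that finiteness can fail for the square of a supersingular elliptic curve.

The boundedness statement has since been reproved by Skorobogatov \cite{Sko}. It was extended to K3 surfaces by Lazda and Skorobogatov \cite{LS}, and to all smooth projective varieties satisfying the Tate conjecture for divisors by Li and Qin \cite{LQ}. Grammatica, Skorobogatov, and Yang \cite{GSY} showed that for $p\neq2$ the group $\Br(A_\ks)^k$ is killed by $p^{g-1}$ up to a finite direct summand. Their results also show that the condition on Witt vector cohomology holds only when the $p$-rank is $g$ or $g-1$. For smaller $p$-rank and infinite $k$, these works give no case of finiteness. We will see that the answer depends on the way $A$ varies over $k$.

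\medskip

To state it, we use the Hodge filtration $\Fil^\bullet$, the conjugate filtration $\Fil_\bullet$, and the Gauss--Manin connection $\nabla$ (relative to $k/\Fp$) on $H^2_\dR(A/k)$. We put
$$Z:=(\Fil^1\cap\Fil_1)^{\nabla=0},\qquad E:=H^1(A,\Omega^1_{A/k}).$$
The Hodge filtration gives a $k^p$-linear map $\iota:Z\to E$, and the Cartier operator gives a $p^{-1}$-linear map $C:Z\to E$. Let $N\subseteq E$ be the union of the increasing sequence of subspaces defined by $N_0:=0$ and $N_{j+1}:=C(\iota^{-1}N_j)$. Then $\iota$ identifies $\bar Z:=Z/\iota^{-1}N$ with a $k^p$-subspace of $\bar E:=E/N$, and $C$ induces a map $\bar Z\to\bar E$. We write $\bar Z_\ks\subseteq\bar E_\ks$ for the extensions of scalars to $k_s^p$ and $\ks$.

\begin{theo}[Theorem \ref{main:t}]\label{i-main:t}
Let $A$ be an abelian variety of dimension $g$ over an infinite finitely generated field $k$ of characteristic $p>0$. The group $\Br(A_\ks)^k$ is infinite if and only if one of the following conditions holds.
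\begin{itemize}
\item[(A)] The map $C$ is not injective on $\iota^{-1}N$.
\item[(B)] For some $a\in\ks\setminus k_s^p$, there is a non-zero finite-dimensional $\Fp(a)$-subspace $W$ of $\bar E_\ks$ such that $W\subseteq\bar Z_\ks$ and $C(W)=W$.
\end{itemize}
If $p>\binom g2+1$, condition \textup{(B)} can be omitted. If $k$ is a global field, it can be replaced by the following one.
\begin{itemize}
\item[(B$'$)] There is a non-zero $k$-subspace $W$ of $\bar E$ such that $W\subseteq\bar Z$ and $C(W)=W$.
\end{itemize}
The finiteness of $\Br(A_\ks)^k$ is unaffected by finitely generated separable extensions of $k$.
\end{theo}

Conditions (A) and (B$'$) are decided by finitely many steps of linear algebra. We do not claim this for (B), which involves the choice of $a$. In many cases one can read off the answer from $H^1_\dR(A/k)$. Put $a_k(A):=\dim_k\Hom_k(\alpha_p,A^\vee)$, which can be smaller than the usual $a$-number since $k$ is imperfect. Let $\omega^{[j]}$ be the space of global $1$-forms on $A$ whose Gauss--Manin derivatives of order at most $j$ are again global $1$-forms. Thus $\omega^{[1]}$ is the kernel of the Kodaira--Spencer map.

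\begin{theo}[Theorem \ref{KS:t}]\label{i-KS:t}
Let $A$ and $k$ be as in Theorem \ref{i-main:t}.
\begin{itemize}
\item[(i)] If $a_k(A)=0$, then $\Br(A_\ks)[p]$ and $\Br(A_\ks)^{\Gamma_k}$ are finite.
\item[(ii)] If $a_k(A)\geq2$, then $\Br(A_\ks)^k$ is infinite.
\item[(iii)] If $\dim\omega^{[p-2]}\leq1$, then $\Br(A_\ks)^k$ is finite. This applies when $p\geq3$ and the Kodaira--Spencer map has a kernel of dimension at most $1$.
\end{itemize}
\end{theo}

In Theorem \ref{fixed:t} we obtain a necessary and sufficient condition for the finiteness of $\Br(A_\ks)^{\Gamma_k}$ as well. The next examples show that the two questions of Skorobogatov and Zarhin can have different answers for the same variety. They also show, for every $p$, that (B$'$) cannot be omitted in general and that $p-2$ cannot be replaced by $p-1$ in (iii).

\begin{prop}[Proposition \ref{example:p}]
Let $\calE/\Fp$ be an elliptic curve of trace $0$, let $k=\Fp(t)$, and let $g\geq2$. Let $A$ be the quotient of $\calE_k^g$ by $\alpha_p$, embedded via $(1,t,\dots,t^{g-1})$. Then $\Br(A_\ks)^k$ is finite if and only if $g<p$, while $\Br(A_\ks)^{\Gamma_k}$ is always infinite.
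\end{prop}

Finally, we settle the case of a generic abelian variety with given Newton polygon. Fix a prime-to-$p$ level $n\geq3$, and let $\mathcal{A}_{g,n}$ be the moduli scheme over $\Fp$ of principally polarised abelian varieties of dimension $g$ with level $n$ structure.

\begin{theo}[Theorem \ref{Newton:t}]
Let $A/k$ be the generic fibre of the universal abelian scheme over an irreducible component of a Newton stratum of $\mathcal{A}_{g,n}$. Then $\Br(A_\ks)^k$ is infinite if and only if $p=2$, $g\geq2$, and all the slopes of $A$ are greater than $1/3$.
\end{theo}

To prove Theorem \ref{i-main:t}, we show that the $p$-torsion of $\Br(A_\ks)^k$ agrees, up to finite groups, with the group of solutions of $Cz=\iota z$ in $Z$. This is enough thanks to D'Addezio's boundedness theorem, which we use as an input. Over an algebraically closed field, the description of flat cohomology by such an equation is classical, see \cite[\S1]{Ogu79} and \cite[II.5]{Ill79}. Over $k$ we need two further steps. We prove that horizontality is the only obstruction to descending a class from $\kbar$ to $\ks$, and we remove the obstruction to Galois descent by means of an isogeny. Both steps work for $p=2$.

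The solutions of the equation are the rational points of a unipotent group. Over global fields, the finiteness of such groups of points was studied by Oesterl\'e \cite[Ch. VI]{Oes84}, and our bound on $p$ comes from a version of his theorem on wound groups of dimension less than $p-1$. For the relation with unirational subgroups and the structure of these subgroups in that setting, see the work of Overkamp--Suzuki \cite{OS} and Overkamp--Vanni \cite[\S7.4]{OV}, where unpublished work of Rosengarten is also reported. We prove what we need directly, by studying the poles of the solutions.

\subsection{Outline of the article}
In \S\ref{prel:s} we study the equation $Cz=\iota z$ abstractly. In \S\ref{comp:s} we relate it to flat cohomology and to the Brauer group. The finiteness criteria and the examples are in \S\ref{main:s}, and \S\ref{Newton:s} deals with Newton strata.

\section{Notation}

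Throughout, $k$ is an infinite finitely generated field of characteristic $p>0$. We fix separable and algebraic closures $\ks\subseteq\kbar$, and write $\Gamma_k$ for the absolute Galois group, $\sigma$ for the Frobenius of $k$, and $\Omega_k$ for $\Omega^1_{k/\Fp}$. An additive map $C$ is \textit{$p^{-1}$-linear} if $C(\lambda^pz)=\lambda C(z)$. Cohomology with coefficients in a group scheme is fppf cohomology. Two subgroups of a group are \textit{commensurable} if their intersection has finite index in both.

Let $H$ be a $k$-vector space with a connection $\nabla:H\to H\otimes\Omega_k$, and let $Q\subseteq H$ be a subspace. We write $Q^{[1]}$ for the kernel of the $k$-linear map $Q\to(H/Q)\otimes\Omega_k$ induced by $\nabla$. We put $Q^{[0]}:=Q$ and $Q^{[j+1]}:=(Q^{[j]})^{[1]}$. The horizontal vectors form a $k^p$-vector space $H^\nabla$, and $k\otimes_{k^p}H^\nabla\to H$ is injective.

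\section{Preliminary results}\label{prel:s}

\begin{defi}
A \textit{Cartier pair} $\calP=(Z,E)$ over $k$ consists of a finite-dimensional $k^p$-vector space $Z$, a finite-dimensional $k$-vector space $E$, a $k^p$-linear map $\iota:Z\to E$, and a $p^{-1}$-linear map $C:Z\to E$. For a field extension $K/k$, both maps extend to maps from $Z_K:=K^p\otimes_{k^p}Z$ to $E_K:=K\otimes_kE$. We put
$$\Sol(\calP,K):=\{z\in Z_K\mid Cz=\iota z\}.$$
\end{defi}

Choose a basis $b_1,\dots,b_r$ of $Z$ and write $z=\sum x_j^pb_j$. We call the $x_j$ the coordinates of $z$. They identify $\Sol(\calP,K)$ with $U(K)$, where $U\subseteq\mathbb{G}_a^r$ is the subgroup scheme defined by $\sum x_jC(b_j)=\sum x_j^p\iota(b_j)$. If $\iota$ is injective and $K/k$ is separable, then $\iota$ is still injective over $K$, because $K^p$ and $k$ are linearly disjoint over $k^p$.

\begin{cons}
Put $N_0:=0$, $Z_j:=\iota^{-1}N_j$, and $N_{j+1}:=C(Z_j)$. The $N_j$ form an increasing sequence of $k$-subspaces of $E$. Its union $N$ satisfies $C(\iota^{-1}N)=N$. We get a Cartier pair $\bar\calP=(\bar Z,\bar E):=(Z/\iota^{-1}N,E/N)$ for which $\iota$ is injective. Conditions (A), (B), and (B$'$) of Theorem \ref{i-main:t} therefore make sense for every Cartier pair.
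\end{cons}

\begin{lemm}\label{reduce:l}
If \textup{(A)} holds, there is a non-constant solution over the rational function field $k(y)$. If \textup{(A)} fails, then $\Sol(\calP,K)\to\Sol(\bar\calP,K)$ is bijective for every $K/k$, and $\ker C$ has the same dimension for $\calP$ and $\bar\calP$.
\end{lemm}
\begin{proof}
Suppose that $Cz_0=0$ for some non-zero $z_0\in Z_j$. We can choose successively $z_i\in Z_{j-i}$, for $1\leq i\leq j$, with $Cz_i=\iota z_{i-1}$. Since $\iota z_j=0$, the element $\sum_{i=0}^jy^{p^{i+1}}z_i$ is a solution.

If (A) fails, then $C:\iota^{-1}N\to N$ is bijective. The map $C^{-1}\iota$ sends $(Z_j)_K$ to $(Z_{j-1})_K$ and kills $(Z_0)_K$, so it is nilpotent. Hence $C-\iota:(\iota^{-1}N)_K\to N_K$ is bijective too. Both assertions follow from the snake lemma.
\end{proof}

\subsection{}
Fix a normal projective model of $k$ over $\Fp$, and let $v$ run over its prime divisors. We write $\calO_v$ for the local ring, which is finite over $\calO_v^p$, and $\pi=\pi_v$ for a uniformiser. For each finite-dimensional vector space $L$ over $k$ (resp. $k^p$) we fix a basis, and denote by $L_v$ its span over $\calO_v$ (resp. $\calO_v^p$).

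A given $p$-basis of $k$ is a $p$-basis of $\calO_v$ for almost all $v$. For such $v$ the dual derivations preserve $\calO_v$. Moreover, different choices of basis, over $k$ or over $k^p$, give the same $L_v$ for almost all $v$. If $u:L\to L'$ is linear or $p^{-1}$-linear, a choice of bases adapted to $u$ shows that
\begin{equation}\label{lattice:e}
u^{-1}(L'_v)=\ker(u)+L_v\quad\text{for almost all }v.
\end{equation}

\begin{lemm}\label{poles:l}
Suppose that $\iota$ is injective and that $\Sigma\subseteq\Sol(\calP,k)$ is infinite. For infinitely many $v$, the set $\Sigma$ contains an element $\pi^{-p}z_0$ with $z_0\in Z_v\setminus\pi^pZ_v$. Such an element satisfies $\iota z_0=\pi^{p-1}Cz_0$.
\end{lemm}
\begin{proof}
Choose a $k^p$-linear retraction of $\iota$. The $\calO_v$-module $C(Z_v)$ is finite over $\calO_v^p$, so the retraction sends it into $\pi^{-pc_v}Z_v$ for some $c_v\geq0$. We can take $c_v=0$ for almost all $v$.

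Write a non-zero solution as $\pi^{-pn}z_0$ with $z_0\in Z_v\setminus\pi^pZ_v$. Then $\iota z_0=\pi^{(p-1)n}Cz_0$. If $(p-1)n\geq p(c_v+1)$, applying the retraction gives $z_0\in\pi^pZ_v$, which is false. Thus $n$ is bounded for each $v$, and $n\leq1$ for almost all $v$. If $n=1$ occurred in $\Sigma$ for only finitely many $v$, the coordinates of the elements of $\Sigma$ would have poles bounded by a fixed divisor. There are only finitely many such functions.
\end{proof}

\begin{prop}\label{curve:p}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Sol(\calP,k)$ is infinite.
\item[(ii)] $\Sol(\calP,K)$ is infinite for some finitely generated separable extension $K/k$.
\item[(iii)] $\Sol(\calP,k(y))\neq\Sol(\calP,k)$.
\end{itemize}
\end{prop}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by specialising $y$. Assume (ii). By Lemma \ref{reduce:l} we may suppose that $\iota$ is injective. Let $U^\circ$ be the identity component of the largest smooth subgroup of $U$. Since $K/k$ is separable, $U^\circ(K)$ has finite index in $U(K)$, see \cite[Lem. C.4.1]{CGP}. By Lemma \ref{poles:l} over $K$, there are distinct prime divisors $v_1,v_2,\dots$ and points $\tau_n/\pi_{v_n}\in U^\circ(K)$, where $\tau_n\in\calO_{v_n}^r$ has a unit coordinate. We may assume that it is always the first one.

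Let $R^*$ be a non-principal ultraproduct of the rings $\calO_{v_n}$. It is a valuation ring containing $K$, with maximal ideal generated by $\pi:=(\pi_{v_n})_n$. Hence $R:=R^*/\bigcap_m\pi^mR^*$ is a discrete valuation ring containing $K$, with uniformiser $\pi$. The $\tau_n$ define $\tau\in R^r$, with unit first coordinate, such that $\tau/\pi\in U^\circ(R[1/\pi])$.

The derivations dual to a $p$-basis of $K$ preserve almost all the $\calO_{v_n}$. They therefore act on $R^*$, and on $R$ by the Leibniz rule. It follows that $\Omega_K\otimes_KR/\pi\to\Omega^1_{R/\Fp}\otimes_RR/\pi$ is injective. By \cite[Tag 07E5]{SP}, the ring $R$ is geometrically regular over $K$, hence over $k$. By Popescu's theorem \cite[Tag 07GC]{SP}, it is a filtered colimit of smooth $k$-algebras. We can thus descend $\pi$ and $\tau$ to an integral smooth $k$-algebra $B$ mapping to $R$, so that the first coordinate of $\tau$ is a unit and $\tau/\pi\in U^\circ(B[1/\pi])$. As $\pi$ is neither zero nor a unit in $B$, this rational map from $\Spec(B)$ to $U^\circ$ is not everywhere defined.

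We now use \cite[\S10.3, Thm. 1]{BLR}: if a smooth connected commutative $k$-group receives no non-constant rational map from $\mathbb{P}^1_k$, then every rational map to it from a smooth $k$-scheme is everywhere defined. This gives (iii).
\end{proof}

\begin{prop}\label{wronskian:p}
Let $(H,\nabla)$ be a finite-dimensional $k$-vector space with a connection, and let $Q\subseteq H$ be a subspace. Let $\calP$ be a Cartier pair such that $Z\subseteq H^\nabla$, $E\subseteq H/Q$, and $\iota$ is induced by the projection. If $Q^{[p-2]}=0$, then $\Sol(\calP,k)$ is finite.
\end{prop}
\begin{proof}
A horizontal vector of $Q$ lies in every $Q^{[j]}$, so $\iota$ is injective. Suppose that there are infinitely many solutions. Take $v$ and $z_0$ as in Lemma \ref{poles:l}, with $v$ outside a sufficiently large finite set. We claim that
$$z_0\in Q^{[j]}+\pi^{p-1-j}H_v\qquad(0\leq j\leq p-2).$$
For $j=0$ this follows from $\iota z_0=\pi^{p-1}Cz_0$ and \eqref{lattice:e}. Suppose that $z_0=x+\pi^mh$ with $x\in Q^{[j]}$ and $h\in H_v$. For each derivation $\partial$ dual to the $p$-basis, we have $\nabla_\partial x=-\nabla_\partial(\pi^mh)\in\pi^{m-1}H_v$. Applying \eqref{lattice:e} to $Q^{[j]}\to(H/Q^{[j]})\otimes\Omega_k$, we get $x\in Q^{[j+1]}+\pi^{m-1}H_v$. This proves the claim.

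For $j=p-2$ we obtain $z_0\in\pi H_v$. But $z_0$ has a unit coordinate, and the basis of $Z$ is part of a basis of $H_v$ for almost all $v$. This is a contradiction.
\end{proof}

\begin{prop}\label{global:p}
Suppose that $k$ is a global field and that $\iota$ is an inclusion $Z\subseteq E$. Then $\Sol(\calP,k)$ is infinite if and only if $Z$ contains a non-zero $k$-subspace $W$ of $E$ with $C(W)=W$.
\end{prop}
\begin{proof}
Fix $t\in k\setminus k^p$. Starting from $W_0:=E$, define
$$Y_j:=W_j\cap C^{-1}(W_j)\subseteq Z,\qquad W_{j+1}:=\bigcap_{i=0}^{p-1}t^{-i}Y_j.$$
Thus $W_{j+1}$ is the largest $k$-subspace of $Y_j$. The decreasing sequence $(W_j)$ stabilises at a $k$-subspace $W_\infty\subseteq Z$ which is stable under $C$.

Assume that there are infinitely many solutions. By Lemma \ref{poles:l}, we can find $v$ outside any given finite set and a solution $z\in\pi^{-1}E_v\setminus E_v$. Here we use that $Z\cap E_v=Z_v$ and $C(Z_v)\subseteq E_v$ for almost all $v$. We show by induction that $z\in W_j+E_v$ for every $j$.

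Suppose that this holds for $j$. We first check that $z\in Y_j+E_v$. For $j=0$ this is clear, as $Y_0=Z$. For $j\geq1$, write $z=w+e$ with $w\in W_j\subseteq Z$ and $e\in E_v$. Then $e\in Z_v$, so $Cw=z-Ce\in W_j+E_v$. By \eqref{lattice:e} for $C:W_j\to E/W_j$, we get $w\in Y_j+E_v$, as required. Next, the residue field at $v$ is perfect, so $\calO_v=\calO_v^p+\pi\calO_v$. Since $\pi z\in E_v$, it follows that $t^iz\in Y_j+E_v$ for $0\leq i<p$. Applying \eqref{lattice:e} to the map $E\to(E/Y_j)^{\oplus p}$ given by $x\mapsto(t^ix)_i$, we get $z\in W_{j+1}+E_v$.

We can therefore write $z=w+e$ with $w\in W_\infty$ and $e\in Z_v$. The class of $w$ in $W_\infty/(W_\infty\cap E_v)$ is non-zero and fixed by $C$. Hence $C$ is not nilpotent on $W_\infty$, and we can take $W:=C^n(W_\infty)$ for $n$ large.

\medskip

Conversely, let $W$ be as in the statement. Put $W^*:=\Hom_k(W,\Omega_k)$, and let $C_k$ be the Cartier operator of $\Omega_k$. Composition with $C_k$ identifies $W^*$ with the group of $p^{-1}$-linear maps $W\to\Omega_k$, as it is injective and the dimensions agree. We can thus define a $p$-linear map $\Phi:W^*\to W^*$ by $C_k\circ\Phi(\ell)=\ell\circ C$. It is injective because $C(W)=W$.

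For $n$ large, the $k$-span $D$ of $\Phi^n(W^*)$ is non-zero and is spanned by $\Phi(D)$. By Proposition \ref{curve:p} we may replace $k$ by a finite separable extension, and so assume that $D$ has a basis of $\Phi$-fixed vectors. This basis defines a surjection $W\to\Omega_k^{\oplus m}$, with $m\geq1$, which commutes with the Cartier operators. Its kernel is killed by $C^n$, because $\ell\circ C^n=C_k^n\circ\Phi^n(\ell)$. So $C-1$ is bijective on the kernel, and each of the infinitely many tuples of logarithmic forms lifts to a solution.
\end{proof}

\begin{theo}\label{pair:t}
The group $\Sol(\calP,k)$ is infinite if and only if \textup{(A)} or \textup{(B)} holds. If $k$ is a global field, \textup{(B)} can be replaced by \textup{(B$'$)}. If $\dim_{k^p}\ker C\leq p-2$, it can be omitted.
\end{theo}
\begin{proof}
By Lemma \ref{reduce:l} and Proposition \ref{curve:p}, we may assume that (A) fails and that $\calP=\bar\calP$. The assertion on global fields is then Proposition \ref{global:p}.

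Suppose that (B) holds, and put $L:=\Fp(a)$. Then $(W,W)$ is a Cartier pair over the global field $L$, with infinitely many solutions by Proposition \ref{global:p}. These lie in $Z_K$ for a single finite separable extension $K/k$. By Proposition \ref{curve:p}, the group $\Sol(\calP,k)$ is infinite.

Conversely, suppose that $\Sol(\calP,k)$ is infinite, so that there is a non-constant solution over $\ks(y)$. Decompose its coordinates into partial fractions, grouping the terms according to the monic irreducible polynomial $P$ in the denominator. This decomposition commutes with $p$-th powers, so each component is a solution. The polynomial component is constant and the components with $\deg P=1$ vanish, since otherwise the leading coefficient would lie in $\ker\iota$. Hence there is a non-zero solution
$$z=P^{-pn}\sum_{0\leq i<n\deg P}y^{pi}z_i,\qquad P=y^{p^m}-a,\quad a\in\ks\setminus k_s^p,\quad z_i\in Z_\ks.$$
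Put $L:=\Fp(a)$. Let $Z'$ be the $L^p$-span of the $z_i$, and let $E'\subseteq E_\ks$ be the $L$-span of the $z_i$ and the $Cz_i$. Then $Z'\subseteq E'$ is a Cartier pair over $L$. The equation for $z$ reads $P^{(p-1)n}\sum y^iCz_i=\sum y^{pi}z_i$, which is an identity in $E'[y]$. So this pair has a non-constant solution over $L(y)$. Propositions \ref{curve:p} and \ref{global:p}, applied over $L$, give (B).

Finally, assume that $\dim\ker C\leq p-2$. We must show that there are finitely many solutions. Replace $Z$ by the $k^p$-span of $\Sol(\calP,k)$, and $E$ by $C(Z)$, which is then also the $k$-span of $\iota(Z)$. Give $H:=k\otimes_{k^p}Z$ the connection with $H^\nabla=Z$, and put $Q:=\ker(1\otimes\iota:H\to E)$. We have $\dim Q=\dim Z-\dim E\leq p-2$. By Cartier descent \cite[Thm. 5.1]{Kat70}, every $\nabla$-stable subspace of $H$ is spanned by elements of $Z$. Since $Q\cap Z=0$, the sequence $Q^{[j]}$ decreases strictly until it vanishes. Thus $Q^{[p-2]}=0$, and Proposition \ref{wronskian:p} applies.
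\end{proof}

\section{Comparing flat and de Rham classes}\label{comp:s}

\subsection{}\label{dR:ss}
Let $A$ be an abelian variety of dimension $g$ over $k$. We recall some facts on its de Rham cohomology, for which we refer to \cite[\S2.5]{BBM}, \cite[\S7]{Kat70}, and \cite[\S\S1--2]{Kat72}. The Hodge and conjugate spectral sequences degenerate. The conjugate filtration $\Fil_0\subseteq\Fil_1\subseteq\Fil_2$ of $H:=H^2_\dR(A/k)$ comes from the truncations $\tau_{\leq i}\Omega^\bullet_{A/k}$ and is stable under $\nabla$. The Cartier isomorphism gives
$$\Fil_i/\Fil_{i-1}=k\otimes_{\sigma,k}H^{2-i}(A,\Omega^i_{A/k}),$$
and the horizontal vectors of this space are those of the form $1\otimes e$.

Put $Z:=H^\nabla\cap\Fil^1\cap\Fil_1$ and $E:=H^1(A,\Omega^1_{A/k})$. For $z\in Z$, let $\iota z$ be its class in $\Fil^1/\Fil^2=E$, and write its class in $\Fil_1/\Fil_0$ as $1\otimes Cz$. This defines a Cartier pair $\calP_A$.

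In degree $1$ we put $M:=H^1_\dR(A/k)$, $\omega:=H^0(A,\Omega^1_{A/k})$, and $\frt:=M/\omega=H^1(A,\calO_A)$. We denote the projection to $\frt$ by $x\mapsto\bar x$. The conjugate filtration is a horizontal exact sequence
$$0\to k\otimes_\sigma\frt\to M\xrightarrow{\ V\ }k\otimes_\sigma\omega\to0.$$
For $u\in\frt$, let $Fu\in M^\nabla$ be the image of $1\otimes u$. Then $\Fr(u):=\overline{Fu}$ is the Frobenius of $H^1(A,\calO_A)$, which is the $p$-operation of the Lie algebra of $A^\vee$. In particular $a_k(A)=\dim_k\ker(\Fr)$, and this number is invariant under separable extensions. We write $\kappa:\omega\to\frt\otimes\Omega_k$ for the Kodaira--Spencer map, induced by $\nabla$. The cup product identifies $H$ with $\bigwedge^2M$, compatibly with all these structures. Thus $\Fil^2=\bigwedge^2\omega$ and $E=\omega\otimes\frt$.

\begin{lemm}\label{base:l}
The formation of $\calP_A$ commutes with finitely generated separable extensions $K/k$, and hence with $\ks/k$.
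\end{lemm}
\begin{proof}
Complete a $p$-basis of $k$ to one of $K$. The common kernel on $K\otimes_kH$ of the derivations dual to the new elements is $kK^p\otimes_kH=K^p\otimes_{k^p}H$. The other derivations act $K^p$-linearly, so $(K\otimes_kH)^\nabla=K^p\otimes_{k^p}H^\nabla$. To conclude, put $H':=H/(\Fil^1\cap\Fil_1)$ and note that $K^p\otimes_{k^p}H'\to K\otimes_kH'$ is injective.
\end{proof}

\subsection{}
Let $\calH$ be the image of $H^2(A_\ks,\mu_p)\to H^2(A_\kbar,\mu_p)$, and put $\NS:=\NS(A_\kbar)$. Since the Picard scheme of $A$ is smooth, $\Pic(A_\ks)\to\NS$ is surjective and $\Br(A_\ks)\to\Br(A_\kbar)$ is injective, \cite[Cor. 3.4]{DAd}. The Kummer sequence thus gives an exact sequence of $\Gamma_k$-modules
\begin{equation}\label{Kummer:e}
0\to\NS/p\to\calH\to\Br(A_\ks)[p]\to0.
\end{equation}

\begin{prop}\label{dlog:p}
The map $\dlog$ induces a $\Gamma_k$-equivariant isomorphism $\calH\simeq\Sol(\calP_A,\ks)$. In particular, $\calH^{\Gamma_k}=\Sol(\calP_A,k)$.
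\end{prop}
\begin{proof}
Let $K$ be $\ks$ or $\kbar$, and put $X:=A_K$. Write $\Omega^\bullet_X$ for the de Rham complex of $X$ over $\Fp$, and $\calZ^1$ for its sheaf of closed $1$-forms. The scheme $X$ is a limit of smooth $\Fp$-schemes along \'etale maps. We therefore have the absolute Cartier isomorphism and the exact sequence of \'etale sheaves
\begin{equation}\label{log:e}
0\to\calO_X^\times/p\xrightarrow{\dlog}\calZ^1\xrightarrow{C-1}\Omega^1_X\to0,
\end{equation}
see \cite[Ch. 0, \S2]{Ill79}. Since $H^2(X,\mu_p)=H^1_{\text{\'et}}(X,\calO_X^\times/p)$, we get a map
$$c_K:H^2(X,\mu_p)\to H^1(X,\calZ^1)\to H^2(X,\tau_{\leq1}\Omega^\bullet_X)\to H^2_\dR(X/K).$$
Classes coming from the absolute de Rham complex are horizontal. On cohomology sheaves, the Cartier isomorphisms identify the map $\Omega^\bullet_X\to\Omega^\bullet_{X/K}$ with the natural maps $\Omega^i_X\to K\otimes_\sigma\Omega^i_{X/K}$. Hence $c_\ks$ takes values in $\Sol(\calP_A,\ks)$.

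For $K=\kbar$, the three arrows defining $c_K$ are injective. For the first, global $1$-forms are closed and $C-1$ is surjective on them. For the second, $H^1_\dR(X/K)\to H^1(X,\calO_X)$ is surjective. For the third, $H^1(X,\tau_{\geq2}\Omega^\bullet_X)=0$. So $c_\kbar$ is injective, and $c_\ks$ induces an injection $\calH\to\Sol(\calP_A,\ks)$.

\medskip

Now let $K=\ks$, take $z\in\Sol(\calP_A,K)$, and put $e:=Cz=\iota z$. Consider the sequence
$$0\to\calO_X\otimes_K\Omega_K\to\Omega^1_X\to\Omega^1_{X/K}\to0.$$
Up to sign, the boundary of $e$ in $H^2(X,\calO_X)\otimes\Omega_K$ is the class of $\nabla z$ modulo $\Fil^1$, \cite[\S1.4]{Kat72}. It vanishes, so $e$ lifts to some $\tilde e\in H^1(X,\Omega^1_X)$.

By the Cartier isomorphism, the obstruction to lifting $\tilde e$ to $H^2(X,\tau_{\leq1}\Omega_X^\bullet)$ lies in $H^3(X,\calO_X^p)$. This group injects into its relative analogue $K\otimes_\sigma H^3(X,\calO_X)$. There the obstruction vanishes, since $1\otimes e$ lifts to $z\in\Fil_1$. Let $\tilde z$ be a lift of $\tilde e$. Its image in $H^2_\dR(X/K)$ differs from $z$ by a horizontal element of $\Fil_0$, and such an element comes from $H^2(X,\calO_X^p)$. After changing $\tilde z$, we may assume that it maps to $z$. As $z\in\Fil^1$, the image of $\tilde z$ in $H^2(X,\calO_X)$ is zero. So $\tilde z$ comes from some $\zeta\in H^1(X,\calZ^1)$.

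The class $(C-1)\zeta\in H^1(X,\Omega_X^1)$ maps to $Cz-\iota z=0$ in $H^1(X,\Omega^1_{X/K})$. It is therefore equal to $\sum_jw_j\dlog t_j$, where $(t_j)$ is a $p$-basis of $K$ and $w_j\in H^1(X,\calO_X)$. Since $K$ is separably closed, we can solve $u_j-\Fr(u_j)=w_j$. Let $\zeta_j\in H^1(X,\calZ^1)$ be the image of $u_j$ under the map of sheaves $f\mapsto f^p\dlog t_j$. It maps to zero in $H^2_\dR(X/K)$, and $(C-1)\zeta_j=w_j\dlog t_j$. Thus $\zeta-\sum_j\zeta_j$ maps to $z$ and is killed by $C-1$. By \eqref{log:e}, it comes from $H^2(X,\mu_p)$.
\end{proof}

\subsection{}\label{h:ss}
To descend classes to $k$ we use the morphism of \cite[\S4]{DAd}, in the form given by Skorobogatov. Let $K/k$ be any field extension. By \cite[Thm. 1.3, Prop. 1.5]{Sko}, the subgroup of $H^2(A_K\times A_K,\mu_p)$ of classes vanishing on both axes is functorially isomorphic to $\Hom(A_K[p],A_K^\vee[p])$. Apply $m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$, where $m$ is the group law, to classes normalised to vanish at the origin. We get a map
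$$h:H^2(A_K,\mu_p)\to\Hom(A_K[p],A_K^\vee[p]),$$
compatible with field extensions, such that $h(\rho^*\alpha)=\rho^\vee\circ h(\alpha)\circ\rho$ for every homomorphism $\rho:B\to A$ of abelian varieties.

For $K=\kbar$ the map $h$ is injective, also when $p=2$. Indeed, $c_\kbar$ is injective, and on de Rham cohomology $m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$ is the injection $x\wedge y\mapsto x\otimes y-y\otimes x$. Thus $h$ embeds $\calH$ equivariantly into $\Hom(A_\ks[p],A^\vee_\ks[p])$.

\begin{prop}\label{descent:p}
The map $\Sol(\calP_A,k)=\calH^{\Gamma_k}\to\Br(A_\ks)$ has finite kernel, and its image is commensurable with $\Br(A_\ks)^k[p]$.
\end{prop}
\begin{proof}
By \eqref{Kummer:e} the kernel is finite, and the image is the kernel of the boundary map
$$\delta:\Br(A_\ks)[p]^{\Gamma_k}\to H^1(\Gamma_k,\NS/p).$$
An element $b\in\Br(A_\ks)^k[p]$ comes from $\Br(A)[p^n]$ for some $n$, hence from $H^2(A,\mu_{p^n})$. The Kummer sequences over $\kbar$ then show that $\delta(b)$ dies in $H^1(\Gamma_k,\NS\otimes\Qp/\Zp)$. So $\delta(b)$ lies in the image of the finite group $(\NS\otimes\Qp/\Zp)^{\Gamma_k}/p$. Therefore a subgroup of finite index of $\Br(A_\ks)^k[p]$ comes from $\calH^{\Gamma_k}$.

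For the other direction, note that $h(\alpha)$ is defined over $k$ when $\alpha\in\calH^{\Gamma_k}$. Since $\Hom(\mu_p,A^\vee_\kbar[p])$ is finite, the $\alpha$ for which $h(\alpha)$ kills the multiplicative part of $A_\kbar[p]$ form a subgroup of finite index. We show that every such $\alpha$ maps to $\Br(A_\ks)^k$. The image $I\subseteq A^\vee$ of $h(\alpha)$ is a finite unipotent $k$-group scheme. Let $\rho:B\to A$ be the isogeny dual to $A^\vee\to A^\vee/I$. Then $h(\rho^*\alpha)=0$, so $\rho^*\alpha=0$ in $H^2(B_\kbar,\mu_p)$.

Let $q:A\to\Spec(k)$ be the structural morphism. By \cite[Lem. 3.3]{DAd}, the sections of $R^2q_*\mu_p$ over a finite extension of $k$ inject into $H^2(A_\kbar,\mu_p)$, and likewise for $B$. By Galois descent, $\alpha$ is an element of $H^0(k,R^2q_*\mu_p)$, and its pullback to $B$ is zero. Let $o\in H^2(k,A^\vee)$ be the image of the Leray differential $d_2(\alpha)\in H^2(k,A^\vee[p])$. By functoriality, $o$ dies in $H^2(k,B^\vee)$.

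Now $I$ is an iterated extension of copies of $\alpha_p$ and of \'etale $p$-groups. We have $H^2(k,\alpha_p)=0$, and $\Gamma_k$ has $p$-cohomological dimension at most $1$, so $H^2(k,I)=0$. Hence $H^2(k,A^\vee)\to H^2(k,B^\vee)$ is injective and $o=0$. Since $A$ has a rational point, the sequence
$$\Br(A)\to H^0(k,R^2q_*\Gm)\xrightarrow{d_2}H^2(k,\Pic_{A/k})$$
is exact. The second arrow sends the image of $\alpha$ to the image of $o$, so the Brauer class of $\alpha$ comes from $\Br(A)$.
\end{proof}

\section{Main results}\label{main:s}

We keep the notation of \S\ref{comp:s}. By \cite[Thm. 5.2, Cor. 5.3]{DAd}, the groups $\Br(A_\ks)^k$ and $\Br(A_\ks)^{\Gamma_k}$ have finite exponent. Their $\ell$-torsion is finite for every prime $\ell\neq p$. Each of them is therefore finite if and only if its $p$-torsion is finite.

\begin{theo}\label{main:t}
The group $\Br(A_\ks)^k$ is infinite if and only if $\Sol(\calP_A,k)$ is infinite, if and only if $\calP_A$ satisfies \textup{(A)} or \textup{(B)}. Condition \textup{(B)} can be omitted if $p>\binom g2+1$, and replaced by \textup{(B$'$)} if $k$ is a global field. For $K/k$ finitely generated and separable, $\Br(A_{K_s})^K$ is finite if and only if $\Br(A_\ks)^k$ is finite.
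\end{theo}
\begin{proof}
The first equivalence follows from Proposition \ref{descent:p}. We have $\ker C\subseteq\Fil_0^\nabla$, and the latter has dimension $\dim H^2(A,\calO_A)=\binom g2$ over $k^p$. The criteria thus follow from Theorem \ref{pair:t}. The last assertion follows from Lemma \ref{base:l} and Proposition \ref{curve:p}.
\end{proof}

\begin{theo}\label{KS:t}
\textup{(i)} If $a_k(A)=0$, then $\Br(A_\ks)[p]$ and $\Br(A_\ks)^{\Gamma_k}$ are finite. This is the case when $\kappa$ is injective.

\textup{(ii)} If $a_k(A)\geq2$, then $\Br(A_\ks)^k$ is infinite.

\textup{(iii)} If $\dim\omega^{[p-2]}\leq1$, then $\Br(A_\ks)^k$ is finite.
\end{theo}
\begin{proof}
(i) Consider the homomorphisms $A_\ks[p]\to A^\vee_\ks[p]$ which, over $\kbar$, kill both the multiplicative and the \'etale part. They form a subgroup of finite index. If one of them were non-zero, its image would have a non-zero Lie algebra with nilpotent $p$-operation. This contradicts $a_k(A)=0$. Hence $\calH$ is finite by \S\ref{h:ss}, and we conclude by \eqref{Kummer:e}. If $u\neq0$ and $\Fr(u)=0$, then $Fu$ is a non-zero horizontal vector of $\omega$, so $\kappa$ is not injective.

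(ii) Take linearly independent $u_1,u_2\in\ker(\Fr)$. The class $z:=Fu_1\wedge Fu_2$ is non-zero and horizontal, and it lies in $\Fil^2\cap\Fil_0$. Both $C$ and $\iota$ vanish on the infinite group $k^pz$.

(iii) Embed $H=\bigwedge^2M$ horizontally into $M\otimes M$ as in \S\ref{h:ss}. By the Leibniz rule, $(\omega\otimes M)^{[j]}=\omega^{[j]}\otimes M$. Hence
\begin{equation}\label{wedge:e}
(\Fil^2)^{[j]}\subseteq H\cap(\omega^{[j]}\otimes M)=\textstyle\bigwedge^2\omega^{[j]}.
\end{equation}
This vanishes for $j=p-2$, so Proposition \ref{wronskian:p} applies with $Q=\Fil^2$.
\end{proof}

We turn to the Galois-fixed classes. View $\Lambda:=\NS/p$ as a subgroup of $\Sol(\calP_A,\ks)$. The $k_s^p$-span of $\Lambda$ and the $\ks$-span of $\iota(\Lambda)$ descend to subspaces $Z_\alg\subseteq Z$ and $E_\alg\subseteq E$. They form a Cartier pair $\calP_\alg$ with $C(Z_\alg)=E_\alg$. Put $\calP_\tr:=(Z/Z_\alg,E/E_\alg)$.

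\begin{theo}\label{fixed:t}
The group $\Br(A_\ks)^{\Gamma_k}$ is finite if and only if $C$ is injective on $Z_\alg$ and $\calP_\tr$ satisfies neither \textup{(A)} nor \textup{(B)}.
\end{theo}
\begin{proof}
If $C$ is surjective in a Cartier pair, then $C-\iota$ is, in coordinates, a smooth surjective homomorphism of vector groups. It is then surjective on $\ks$-points. Applying this to $\calP_\alg$ and using \eqref{Kummer:e}, we get an exact sequence
$$0\to T\to\Br(A_\ks)[p]\to\Sol(\calP_\tr,\ks)\to0,\qquad T:=\Sol(\calP_\alg,\ks)/\Lambda.$$
Consider the pair $(k_s^p\otimes_{\Fp}\Lambda,\ks\otimes_{\Fp}\Lambda)$, with $\iota(c^p\otimes\lambda)=c^p\otimes\lambda$ and $C(c^p\otimes\lambda)=c\otimes\lambda$. Here $C$ is bijective and the group of solutions is $\Lambda$. This pair descends to $k$ and surjects onto $\calP_\alg$. Let $(Z',E')$ be the kernel. Then $C$ is injective on $Z'$, and
$$d:=\dim E'-\dim Z'=\dim Z_\alg-\dim E_\alg=\dim\ker(C|_{Z_\alg}).$$
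Since $\Lambda$ injects into $\Sol(\calP_\alg,\ks)$, the snake lemma gives an exact sequence
$$0\to Z'_\ks\xrightarrow{C-\iota}E'_\ks\to T\to0.$$
The first two terms have no higher Galois cohomology. Hence $H^1(\Gamma_k,T)=0$ and $T^{\Gamma_k}=E'/(C-\iota)Z'$. So $\Br(A_\ks)^{\Gamma_k}[p]$ is an extension of $\Sol(\calP_\tr,k)$ by $T^{\Gamma_k}$.

If $d=0$, then $C:Z'\to E'$ is surjective and $T=0$. If $d>0$, then $(C-\iota)Z'$ is not Zariski dense in $E'$, so it has infinite index. We conclude by Theorem \ref{pair:t}.
\end{proof}

We close the section with the examples announced in the introduction. For $g=2$ they are the surfaces studied by Moret-Bailly in \cite{MB81}. Let $\calE/\Fp$ be an elliptic curve of trace $0$, let $k=\Fp(t)$, and put $\lambda_i:=t^{i-1}$ for $1\leq i\leq g$, where $g\geq2$. Let $A$ be the quotient of $\calE_k^g$ by the image of $(\lambda_1,\dots,\lambda_g):\alpha_p\to\alpha_p^g\subseteq\calE_k^g$.

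\begin{prop}\label{example:p}
The group $\Br(A_\ks)^k$ is finite if and only if $g<p$, and $\Br(A_\ks)^{\Gamma_k}$ is infinite. If $g=p$, then $\dim\omega^{[p-1]}=1$ and \textup{(A)} fails.
\end{prop}
\begin{proof}
The module $H^1_\crys(\calE/\Zp)$ has a basis $e,f$ with $Fe=f$ and $Ff=-pe$. Evaluate crystals on a Cohen ring of $k$, and let $e_i,f_i$ be the resulting horizontal basis for $\calE_k^g$. The Dieudonn\'e crystal of $\alpha_p$ has value $k$, and an endomorphism $\lambda$ of $\alpha_p$ acts on it by $\lambda^p$. By exactness of the Dieudonn\'e functor, $H^1_\crys(A)$ is the kernel of the map to $k$ given by $e_i\mapsto\lambda_i^p$ and $f_i\mapsto0$, see \cite[\S\S3.3 and 4.3]{BBM}. If $\tilde\lambda_i$ lifts $\lambda_i$, this kernel has the basis
$$s:=pe_1,\qquad e_i-\tilde\lambda_i^pe_1\quad(2\leq i\leq g),\qquad f_i\quad(1\leq i\leq g).$$
In its reduction $M$, the vectors $s$ and $f_i$ are horizontal, and $pe_i$ has image $\lambda_i^ps$. Frobenius kills $s$ and sends $\sum c_if_i$ to $-(\sum c_i\lambda_i)^ps$. Since $\omega$ is the kernel of Frobenius and has dimension $g$, we obtain the case $j=0$ of the formula
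$$\omega^{[j]}=ks\oplus\Big\{\sum c_if_i\ \Big|\ \sum c_i\frac{d^m\lambda_i}{dt^m}=0\text{ for }0\leq m\leq j\Big\}.$$
The general case follows by induction. If $g\leq p$, the Wronskian of the $\lambda_i$ is $\prod_{m<g}m!\neq0$, so $\omega^{[g-1]}=ks$. For $g<p$, Theorem \ref{KS:t}(iii) gives finiteness. For $g=p$, formula \eqref{wedge:e} shows that $\Fil^2$ has no non-zero horizontal vector. In that case $\iota$ is injective, $N=0$, and (A) fails.

The $i$-th projection induces a morphism $A\to(\calE/\alpha_p)_k$. Up to a unit of $\Zp$, the crystalline class of a fibre is $pe_i\wedge f_i$. Hence $z_i:=\lambda_i^p\,s\wedge f_i$ lies in $\Lambda$, and
$$Cz_i=\iota z_i=\lambda_i^{p+1}\varepsilon,\qquad\varepsilon:=s\otimes\bar f_1\neq0.$$
The $z_i$ are linearly independent and $g\geq2$, so $C$ is not injective on $Z_\alg$. By Theorem \ref{fixed:t}, the group $\Br(A_\ks)^{\Gamma_k}$ is infinite.

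If $g\geq p$, then $\lambda_1^{p+1},\dots,\lambda_p^{p+1}$ is a basis of $k$ over $k^p$. So $\iota$ identifies $\bigoplus_{i\leq p}k^pz_i$ with the line $k\varepsilon$, and $C$ maps it onto this line. By Proposition \ref{global:p} this subpair has infinitely many solutions, and $\Br(A_\ks)^k$ is infinite.
\end{proof}

\section{Generic points of Newton strata}\label{Newton:s}

\subsection{}\label{Oort:ss}
We view a symmetric Newton polygon as a convex function $\xi:[0,2g]\to[0,g]$, so that $\xi(j)\leq j/2$. Let $\mathcal{W}$ be an irreducible component of the reduced closed subscheme of $\mathcal{A}_{g,n}$ where the Newton polygon lies on or above $\xi$. Generically on $\mathcal{W}$, the Newton polygon is $\xi$ and the geometric $a$-number is at most $1$, \cite[Thm. 4.1]{Oor01}.

Call an $\bar{\mathbb{F}}_p$-point of $\mathcal{W}$ \textit{good} if it has $p$-rank $0$ and $a$-number $1$. If $\xi$ has $p$-rank $0$, the good points are those of a dense open subset. Good points exist in general, because a non-supersingular stratum is irreducible in each geometric component of $\mathcal{A}_{g,n}$, \cite{CO11}, and so contains the supersingular locus of that component.

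We use Oort's description of $\mathcal{W}$ at a good point $x$, \cite[(1.12)--(1.15), Lem. 2.3, \S3]{Oor00}. The first de Rham cohomology at $x$ has a symplectic basis $X_1,\dots,X_g,Y_1,\dots,Y_g$ such that the $Y_j$ span the Hodge filtration, $FX_i=X_{i+1}$ for $i<g$, and $FX_g=Y_1$. The universal display in this basis gives formal coordinates $x_{ij}=x_{ji}$ on $\mathcal{A}_{g,n}$. Call $(i,j)$ \textit{admissible} if
$$\xi(g+j-i)\leq j-1,$$
a condition which is symmetric in $i$ and $j$. Then $\mathcal{W}$ is defined at $x$ by the vanishing of the $x_{ij}$ for which $(i,j)$ is not admissible.

In particular, $\mathcal{W}$ is smooth at $x$, with tangent vectors $\partial_{ij}$ for $(i,j)$ admissible. The universal display is obtained by composing $F$ with the map which fixes the $X_i$ and sends $Y_j$ to $Y_j+\sum_i[x_{ij}]X_i$. Hence, up to an overall sign, $\kappa(\partial_{ij})$ sends $Y_j$ to $\bar X_i$, sends $Y_i$ to $\bar X_j$, and kills the other $Y_l$.

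\begin{theo}\label{Newton:t}
Let $A$ be the generic fibre of the universal abelian scheme over $\mathcal{W}$. Its transcendental Brauer group is infinite if and only if $p=2$, $g\geq2$, and all the slopes of $\xi$ are greater than $1/3$.
\end{theo}
\begin{proof}
For $g=1$ the geometric Brauer group vanishes, so we assume $g\geq2$. The pair $(g,j)$ is admissible for all $j\geq2$, and also for $j=1$ if the $p$-rank is positive. In particular, the function field $k$ of $\mathcal{W}$ is infinite. At a good point, the kernel of the Kodaira--Spencer map is contained in $\langle Y_1\rangle$, and it is zero if $\xi$ has positive $p$-rank. By semicontinuity, the same bounds on the dimension hold for $\ker\kappa$. Theorem \ref{KS:t} now gives finiteness if $p\geq3$ or if the $p$-rank is positive.

\medskip

From now on $p=2$ and the $p$-rank is $0$. A slope in $(0,1/3]$ has multiplicity at least $3$, so all the slopes are greater than $1/3$ if and only if $\xi(3)>1$. Since $\Fr$ is nilpotent and the geometric $a$-number is $1$, the space $\frt$ has a basis $u_1,\dots,u_g$ with $\Fr(u_i)=u_{i+1}$ for $i<g$ and $\Fr(u_g)=0$. Put $s:=Fu_g\in\omega$ and $r:=Fu_{g-1}$. These vectors are horizontal and killed by $V$, and $\bar r=u_g$. Let $\omega_2$ be the plane of those $x\in\omega$ with $Vx\in k(1\otimes s)$, and put
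$$P:=kr\oplus\omega_2=\{x\in M\mid\bar x\in ku_g,\ Vx\in k(1\otimes s)\}.$$
The condition on $Vx$ is preserved by $\nabla$. Hence $P$ is $\nabla$-stable if and only if $\kappa(\omega_2)\subseteq u_g\otimes\Omega_k$.

Near a good point, $ks$, $\omega_2$, and $ku_g$ extend to subbundles, namely the kernels of $V$ and $V^2$ on $\omega$ and the span of the image of $\Fr^{g-1}$. As $V|_\omega$ is the transpose of $\Fr$, their fibres are $\langle Y_1\rangle$, $\langle Y_1,Y_2\rangle$, and $\langle\bar X_g\rangle$. No pair $(i,1)$ is admissible, and $(i,2)$ is admissible exactly when $\xi(g+2-i)\leq1$. Since the good points are dense, we conclude that
\begin{equation}\label{stable:e}
P\text{ is $\nabla$-stable}\iff\xi(3)>1.
\end{equation}

For $x\in(M/ks)^\nabla$ we can write $Vx=1\otimes Cx$ with $Cx\in\omega$. The class $s\wedge x$ belongs to $Z$. As $p=2$, there are no signs, and
\begin{equation}\label{swedge:e}
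\iota(s\wedge x)=s\otimes\bar x,\qquad C(s\wedge x)=Cx\otimes u_g.
\end{equation}

\medskip

Suppose that $\xi(3)>1$. By Katz's formula \cite[Thm. 3.2]{Kat72}, the $p$-curvature of $M$ is, up to sign, the composition of $V$, the Frobenius twist of $\kappa$, and the inclusion of $k\otimes_\sigma\frt$. It vanishes on $P$ because $\kappa(s)=0$. By \eqref{stable:e} and Cartier descent, $P/ks$ has a horizontal basis $r,r'$. Write $\bar r'=cu_g$ and $Cr'=bs$. We have $b\neq0$, since $V(P)\neq0$. By \eqref{swedge:e}, the class $s\wedge(\mu^2r+\nu^2r')$ is a solution exactly when
$$\mu^2+c\nu^2=b\nu.$$
Every $\tau\in k$ with $\tau^2\neq c$ gives the solution $\nu=b/(\tau^2+c)$, $\mu=\tau\nu$. So $\Br(A_\ks)^k$ is infinite.

\medskip

Suppose now that $\xi(3)\leq1$, so that $g\geq3$. The pairs $(g,j)$ and $(g-1,j)$ are then admissible for all $j\geq2$. Let $\theta\in\Sol(\calP_A,k)$ be the class of the polarisation. The tensor $\iota\theta\in\omega\otimes\frt$ has rank $g$. Put $\omega':=\omega/ks$, and let $\bar\theta\in\omega'\otimes\frt$ be the image of $\iota\theta$, which has rank $g-1\geq2$. On the graded pieces of $\bigwedge^2(M/ks)$, the map $\kappa$ induces
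$$\kappa_1:\omega'\otimes\frt\to\textstyle\bigwedge^2\frt\otimes\Omega_k,\qquad\kappa_2:\bigwedge^2\omega'\to\big((\omega'\otimes\frt)/k\bar\theta\big)\otimes\Omega_k.$$
We claim that $\ker\kappa_1=k\bar\theta$ and that $\kappa_2$ is injective. By semicontinuity it suffices to check this at a good point, where $\bar\theta=\sum_{i\geq2}Y_i\otimes\bar X_i$.

Let $\sum_{i\geq2}Y_i\otimes v_i$ be killed by $\kappa_1$. The vector $\partial_{gg}$ gives $\bar X_g\wedge v_g=0$, so we may assume $v_g=0$ after subtracting a multiple of $\bar\theta$. The vectors $\partial_{gi}$ then give $v_i=c_i\bar X_g$. The vector $\partial_{g-1,g-1}$ gives $c_{g-1}=0$, and the vectors $\partial_{g-1,i}$ give $c_i=0$ for the remaining $i$. Next, let $\eta$ be killed by $\kappa_2$, and let $\eta_i\in\omega'$ be its contraction with the linear form dual to $Y_i$. The vector $\partial_{gg}$ shows that $\eta_g\otimes\bar X_g$ is a multiple of $\bar\theta$. Comparing ranks, we get $\eta_g=0$. In the same way the vectors $\partial_{gi}$ give $\eta_i=0$ for all $i\geq2$. This proves the claim.

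Take $z\in\Sol(\calP_A,k)$. Its image in $\bigwedge^2(M/ks)$ is horizontal. By the first part of the claim, this image is $\lambda\theta+\eta$ with $\lambda\in k$ and $\eta\in\bigwedge^2\omega'$. Applying $\nabla$ and using the second part, we get $\eta=0$ and then $d\lambda=0$. So $z=\mu^2\theta+s\wedge x$ with $\mu\in k$ and $x\in(M/ks)^\nabla$. By \eqref{swedge:e}, the equation $Cz=\iota z$ becomes
$$(\mu^2+\mu)\,\iota\theta=s\otimes\bar x+Cx\otimes u_g.$$
The right-hand side has rank at most $2<g$. Hence $\mu\in\mathbb{F}_2$ and $s\otimes\bar x=Cx\otimes u_g$, which forces $x\in P/ks$. By \eqref{stable:e} the plane $P/ks$ is not $\nabla$-stable, so its horizontal vectors are the elements of $k^2r$. Thus $Cx=0$, whence $\bar x=0$ and $x=0$. We conclude that $\Sol(\calP_A,k)=\mathbb{F}_2\theta$, and $\Br(A_\ks)^k$ is finite by Theorem \ref{main:t}.
\end{proof}

\end{document}
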